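\documentclass[12pt]{article}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{amsmath, amsthm, amssymb, amsfonts, enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\title{On the non-existence of a metric characterization of exposed points in $H^{1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the problem of recognizing the exposed points of the unit ball of $H^1$ from their moduli, or equivalently, of deciding whether every outer function in a de Branges-Rovnyak space is cyclic. We show that no condition which, like Muckenhoupt's, is stable under bi-Lipschitz changes of variable can solve it. More precisely, the moduli of exposed points are preserved by every $C^{2+\eps}$ diffeomorphism of the circle, while any homeomorphism preserving them is smooth of order $2-\eps$ at every point. For moduli with logarithm in $L^q$ the critical order is $1+1/q$. Instability under $C^1$ diffeomorphisms persists for H\"older continuous moduli whose reciprocals lie in $L^p$ for all $p<1$, and Sarason's conjecture fails in this class as well.
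\end{abstract}

\section{Introduction}

The subject of this article is the set of exposed points of the unit ball of $H^1$. Let $\T$ be the unit circle with normalized Lebesgue measure $m$. We identify functions in the Hardy spaces $H^p$ and in the Smirnov class $N^+$ with their boundary values, and write $T_U$ for the Toeplitz operator on $H^2$ with symbol $U\in L^\infty$. A \emph{weight} is a Borel function $w:\T\to[0,\infty]$ with $w,\log w\in L^1$, and $\phi$ denotes the outer function with $|\phi|^2=w$ and $\phi(0)>0$. By a theorem of de Leeuw and Rudin \cite{dLR}, the extreme points of the unit ball of $H^1$ are the outer functions of norm one. Such a function is an exposed point precisely when no other $H^1$ function of norm one has the same argument a.e. We call the weight $w$ \emph{exposed} if $\phi^2/\|w\|_1$ is an exposed point.

Exposed weights are those for which $T_{\overline\phi/\phi}$ is injective, and they are the spectral densities of completely nondeterministic stationary processes \cite{BJH, Sar}. They also govern cyclicity. If $\|w\|_1=1$, define $b$ and $a$ by
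\begin{equation}\label{eq:b}
\frac{1+b(z)}{1-b(z)}=\int_\T\frac{\zeta+z}{\zeta-z}\,w(\zeta)\,dm(\zeta),\qquad a=(1-b)\phi .
\end{equation}
The de Branges-Rovnyak space $\mathcal H(b)$, with reproducing kernel $(1-\overline{b(\lambda)}b(z))/(1-\overline\lambda z)$, is then invariant under multiplication by $z$. Let $[f]$ be the closure in $\mathcal H(b)$ of the polynomial multiples of $f$, and call $f$ cyclic if $[f]=\mathcal H(b)$. Bergman \cite{Ber} showed that all outer functions in $\mathcal H(b)$ are cyclic when $w$ is exposed. Otherwise the outer function $a$ is not cyclic.

No usable description of exposed weights is known, see \cite{Ber, HM}. The condition $1/w\in L^1$ is sufficient. It is necessary that $\phi/(1-\theta)\notin H^2$ for every nonconstant inner function $\theta$, and this in turn forces all Aleksandrov-Clark measures of $b$ to be absolutely continuous. Sarason conjectured that these necessary conditions are sufficient (see Chapter X of \cite{Sar}), but counterexamples were found in \cite{Ino, Khe, Pol}. There are exact criteria, such as those of Hayashi \cite{Hay} and Kapustin \cite{Kap}, but they involve auxiliary analytic functions.

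The strongly exposed points suggest what one might hope for. They correspond to the Helson-Szeg\H{o} weights \cite{Ben}, and hence, by \cite{HMW}, to Muckenhoupt's condition
\[
\sup_{I}\ \frac1{m(I)^2}\int_I w\,dm\int_I w^{-1}\,dm<\infty ,
\]
where $I$ runs over all arcs. Let us call a condition on weights \emph{metric} if it is unaffected when $w$ is composed with a bi-Lipschitz homeomorphism of $\T$. Muckenhoupt's condition is metric. So are its Poisson and Orlicz variants, the divergence of $\int|z-\zeta|^{-2}w(z)\,dm(z)$ for all $\zeta\in\T$, and any logical combination of metric conditions. Our goal is to prove that no metric condition characterizes exposed weights, and to find the order of smoothness on which the property depends.

We identify a homeomorphism $\psi$ of $\T=\R/2\pi\mathbb Z$ with a lift to $\R$. We say that $\psi$ \emph{preserves} a class of weights if $w$ belongs to the class exactly when $w\circ\psi$ does. Our main result is in the spirit of the Beurling-Helson theorem \cite{BH}.

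\begin{theorem}\label{thm:main}
Let $\psi$ be a homeomorphism of $\T$.
\begin{enumerate}[(i)]
\item If $\psi$ is a diffeomorphism of class $C^{2+\eps}$ for some $\eps>0$, then $\psi$ preserves the exposed weights.
\item If $\psi$ preserves the exposed weights, then $\psi$ is bi-Lipschitz and everywhere differentiable, and for every $s$ and every $\eps>0$
\begin{equation}\label{eq:taylor}
\psi(t)=\psi(s)+\psi'(s)(t-s)+O(|t-s|^{2-\eps}),\qquad t\to s.
\end{equation}
\end{enumerate}
In particular, exposed weights are not characterized by any metric condition, nor by any condition invariant under $C^{2-\eps}$ diffeomorphisms, $0<\eps<1$.
\end{theorem}

The last assertion follows by applying (ii) to a diffeomorphism equal to $t+|t|^{2-\eps}$ near $0$. The critical order decreases if the weights are required to vanish more slowly. For $1\le q<\infty$ let $\cX_q$ be the class of exposed weights with $\log w\in L^q$.

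\begin{theorem}\label{thm:q}
Let $1\le q<\infty$. Every diffeomorphism of class $C^{1+1/q+\eps}$, $\eps>0$, preserves $\cX_q$. Conversely, a homeomorphism preserving $\cX_q$ is bi-Lipschitz and satisfies \eqref{eq:taylor} with remainder $O(|t-s|^{1+1/q-\eps})$, for every $s$ and every $\eps>0$.
\end{theorem}

Theorem \ref{thm:main} is the case $q=1$. The weights used to prove the converse are unbounded and come exponentially close to zero, so one could still hope for a metric criterion under mild regularity assumptions. Call a weight \emph{tame} if it is H\"older continuous of every order less than $1$ and $1/w\in L^p$ for every $p<1$. Since $1/w\in L^1$ implies that $w$ is exposed, the range of $p$ in the next theorem cannot be enlarged.

\begin{theorem}\label{thm:tame}
\begin{enumerate}[(i)]
\item There are a tame exposed weight $w$ and a $C^1$ diffeomorphism $\psi$ such that $w\circ\psi$ is not exposed.
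\item There is a tame weight which is not exposed, although $\phi/(1-\theta)\notin H^2$ for every nonconstant inner function $\theta$.
\end{enumerate}
\end{theorem}

For the spaces defined by \eqref{eq:b} we obtain the following.

\begin{corollary}\label{cor:cyclic}
\begin{enumerate}[(i)]
\item Let $\psi$ be a bi-Lipschitz homeomorphism for which \eqref{eq:taylor} fails for some $s$ and $\eps$. Then there are weights $w_1,w_2$ of unit integral, with $w_2\,dm=\psi_*(w_1\,dm)$, such that every outer function is cyclic in one of the two associated spaces, while $[a]$ has infinite codimension in the other.
\item There is a space $\mathcal H(b)$ in which $a$ is not cyclic, although $1/a\in H^p$ for all $p<2$ and all Aleksandrov-Clark measures of $b$ are absolutely continuous.
\end{enumerate}
\end{corollary}

These results settle the search for a metric criterion in the negative. We do not give a new positive criterion, and we do not determine exactly which homeomorphisms preserve exposed weights: the case of $C^2$ diffeomorphisms, for instance, is left open.

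Let us describe the method. A smooth change of variable takes an outer function to a positive multiple of an outer function, with a factor bounded above and below. This gives the first half of Theorem \ref{thm:q}, and it also shows that the eigenvalues of an arbitrary Toeplitz operator survive a smooth reparametrization of its symbol (Proposition \ref{prop:toeplitz}). For the converse we place narrow peaks of the weight at the zeros of a canonical product. If the weight remains non-exposed after a change of variable, and likewise for the inverse change, then the logarithmic potential of the zeros can change only by a logarithmic term. Varying the zeros and using the uniform boundedness principle turns this into smoothness of $\psi$.

The idea of ruling out a type of characterization by bi-Lipschitz instability was used for two weight inequalities by Alexis, Luna-Garcia, Sawyer and Uriarte-Tuero \cite{ALSU}. Masses at the zeros of an entire function, analyzed by Lagrange interpolation, are classical in the Hamburger moment problem, see \cite{BS}. The examples in Section \ref{sec:ex} borrow from Lacey, Sawyer and Uriarte-Tuero \cite{LSU} the device of placing mass where the Cauchy transform of a Cantor measure vanishes.

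\section{Preliminaries}

The letter $C$ denotes constants that may change from line to line, and $f\asymp g$ means $C^{-1}g\le f\le Cg$. For a closed set $X\subset\R$, $x\in\R$ and $\delta>0$ we put
\[
d_X(z)=\min\{1,\operatorname{dist}(z,X)\},\qquad \chi_{x,\delta}(y)=\delta^{-1}\max\{0,1-|y-x|/\delta\}.
\]
Thus $\chi_{x,\delta}$ is a tent of integral $1$ centered at $x$.

\subsection{The space $\cR(w)$}

For a weight $w$ let
\[
\cR(w)=\{h\in L^2(w\,dm): h\in N^+,\ \overline h\in N^+\}=\frac{H^2}{\phi}\cap\frac{\overline{H^2}}{\overline\phi}.
\]
This is the direct sum of the constants and the space $J_\phi=\phi^{-1}\ker T_{\overline\phi/\phi}$ of \cite{Ber}. Each $h\in\cR(w)$ is the common boundary function of two Smirnov functions, one inside and one outside $\T$, and we denote these by $h$ too. We need the following facts. For (i) see (X-2) in \cite{Sar}, and for the others see Sections 2--4 of \cite{Ber}.

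\begin{proposition}\label{prop:known}
Let $w$ be a weight. In (iii) and (iv) assume that $\|w\|_1=1$.
\begin{enumerate}[(i)]
\item $w$ is exposed if and only if $\cR(w)=\C$.
\item If $1/w$ is integrable on an open arc, then every $h\in\cR(w)$ is analytic across that arc.
\item The orthogonal complement of $aH^2$ in $\mathcal H(b)$ is isometric to $J_\phi$, and $aH^2\subset[f]$ for every outer $f\in\mathcal H(b)$.
\item If an Aleksandrov-Clark measure of $b$ has a nonzero singular part, then $\phi/(1-\theta)\in H^2$ for some nonconstant inner function $\theta$.
\end{enumerate}
\end{proposition}

By (i), two comparable weights are either both exposed or both not, and every weight $w\ge1$ is exposed. It also follows that M\"obius transformations of the disk and the reflection $\zeta\mapsto\overline\zeta$ preserve $\cX_q$.

\subsection{Weights on the line}

The map $\zeta\mapsto i(1+\zeta)/(1-\zeta)$ takes $e^{it}$ to $-\cot(t/2)$ and $m$ to $d\Pi=dx/(\pi(1+x^2))$. We use it to transfer all of the above to weights $W$ on $\R$, that is, to functions with $W,\log W\in L^1(\Pi)$.

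Let $\cE$ be the class of entire functions that belong to the Smirnov class in both the upper and the lower half-plane. It contains all entire functions of order less than $1$, see Lecture 16 in \cite{Lev}. For $h\in\cE$ we have $\log|h|\le P[\log|h|]$ off $\R$, where $P$ denotes the Poisson integral. If the weight $W$ is continuous and positive on $\R$, then Proposition \ref{prop:known}(ii) gives
\[
\cR(W)=\cE\cap L^2(W\,d\Pi).
\]
We call a function on $\R$ \emph{tempered} if it belongs to $L^p(\Pi)$ for some $p>0$. Tempered functions form an algebra which contains the polynomials and is invariant under bi-Lipschitz changes of variable.

\begin{lemma}\label{lem:growth}
Let $h\in\cE$. If $h$ is tempered, then it is a polynomial. If $h(x)e^{-M|x|^\beta}$ is tempered for some $M>0$ and $0<\beta<1$, then $\log|h(z)|\le C(1+|z|^\beta)$ in $\C$.
\begin{proof}
Let $F=|h|e^{-M|x|^\beta}\in L^p(\Pi)$, with $M=0$ in the first case. Jensen's inequality gives
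\[
\log|h(z)|\le MP[|x|^\beta](z)+\frac1p\log P[F^p](z)\le CM|z|^\beta+\frac1p\log\frac{C(1+|z|^2)}{|\operatorname{Im}z|}.
\]
Since $\log|h|$ is subharmonic, averaging over disks of radius $1$ yields the bound $\log|h(z)|\le CM(1+|z|^\beta)+C\log(2+|z|)$. Both claims follow.
\end{proof}
\end{lemma}

We end this section with a theorem of Barry \cite{Bar}. The upper logarithmic density of a set $S\subset(0,\infty)$ is $\limsup_{R\to\infty}(\log R)^{-1}\int_{S\cap[1,R]}dr/r$.

\begin{theorem}\label{thm:barry}
Let $g$ be a nonconstant entire function of order at most $\beta$, and let $\beta<\alpha<1$. The set of $r$ for which
\[
\min_{|z|=r}\log|g(z)|\le\cos(\pi\alpha)\max_{|z|=r}\log|g(z)|
\]
has upper logarithmic density at most $\beta/\alpha$.
\end{theorem}

\section{Outer functions and smooth changes of variable}

We write $\widetilde u$ for the conjugate function of $u\in L^1$. The next lemma rests on the familiar fact that conjugation commutes with a smooth change of variable up to a smoothing operator.

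\begin{lemma}\label{lem:outer}
Let $1\le q<\infty$ and let $\psi$ be an orientation preserving diffeomorphism of class $C^{1+1/q+\eps}$. If $g$ is outer and $\log|g|\in L^q$, then there is a bounded real function $v$ such that $e^{v}(g\circ\psi)$ is the boundary function of an outer function.
\begin{proof}
For smooth $u$, a change of variable in the principal value integral gives
\begin{equation}\label{eq:comm}
\widetilde u(\psi(s))-(u\circ\psi)^{\sim}(s)=\frac1{2\pi}\int_0^{2\pi}r(s,t)u(\psi(t))\,dt=:Ru(s),
\end{equation}
where
\[
r(s,t)=\psi'(t)\cot\frac{\psi(s)-\psi(t)}2-\cot\frac{s-t}2=-2\frac{\partial}{\partial t}\log\frac{\sin\frac12(\psi(s)-\psi(t))}{\sin\frac12(s-t)}.
\]
We claim that $R$ maps $L^q$ boundedly into a H\"older class.

Let $q=1$ and assume, as we may, that $\eps<1$. The quotient of sines is positive, and it is of class $C^{1+\eps}$ on $\T^2$ because $(\psi(s)-\psi(t))/(s-t)=\int_0^1\psi'(t+\tau(s-t))\,d\tau$. Hence $r\in C^\eps(\T^2)$, which proves the claim.

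If $q>1$, then $\psi'$ is H\"older continuous of some order $\alpha\in(1/q,1)$. For $|s-t|\le\pi$ this gives $|r(s,t)|\le C|s-t|^{\alpha-1}$ and
\[
2\Big|\frac{\partial r}{\partial s}(s,t)\Big|=\bigg|\frac{\psi'(s)\psi'(t)}{\sin^2\frac12(\psi(s)-\psi(t))}-\frac1{\sin^2\frac12(s-t)}\bigg|\le C|s-t|^{\alpha-2}.
\]
Use the first bound for $|t-s|\le2|s-s'|$ and the second elsewhere. With $q'$ the conjugate exponent we get $\|r(s,\cdot)-r(s',\cdot)\|_{q'}\le C|s-s'|^{\alpha-1/q}$, as well as $\|r(s,\cdot)\|_{q'}\le C$. The claim follows from H\"older's inequality.

By Kolmogorov's weak type inequality and approximation, \eqref{eq:comm} holds a.e. for all $u\in L^q$. Take $u=\log|g|$ and $v=-(Ru)^\sim$. Then $v$ is bounded by Privalov's theorem, and $\widetilde u\circ\psi$ differs from $(u\circ\psi+v)^\sim$ by a constant. As $g$ is a constant multiple of $e^{u+i\widetilde u}$, the function $e^v(g\circ\psi)$ is outer.
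\end{proof}
\end{lemma}

To apply the lemma we need an outer element of $\cR(w)$. We use a standard way of removing inner factors from real functions, compare \cite{GS}.

\begin{lemma}\label{lem:real}
If $w$ is not exposed and $\log w\in L^q$, then $\cR(w)$ contains an unbounded outer function $h$ which is real a.e. on $\T$ and satisfies $\log|h|\in L^q$.
\begin{proof}
The space $\cR(w)$ is closed under complex conjugation, so it contains a real nonconstant $h_0$. Since $h_0\phi\in L^2$ we have $\log^+|h_0|\in L^q$. By Fubini's theorem $\log^-|h_0-c|\in L^q$ for a.e. real $c$, so we may assume that $\log|h_0|\in L^q$. If $h_0$ is outer, take $h=h_0$. Otherwise let $I$ be its inner factor and put
\[
h_\pm=(1\pm I)^2h_0/I=(I+\overline I\pm2)h_0 .
\]
These are real outer functions in $\cR(w)$. Their logarithms $\log|h_\pm|$ lie in $L^q$ by the theorem of M. Riesz, because $1\pm I$ has bounded argument. Since $h_+-h_-=4h_0$, one of them is nonconstant, and we call it $h$. In both cases $h$ is unbounded, as a real function in $H^\infty$ is constant.
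\end{proof}
\end{lemma}

The next consequence of Lemma \ref{lem:outer} is not needed later.

\begin{proposition}\label{prop:toeplitz}
Let $\psi$ be an orientation preserving diffeomorphism of class $C^{2+\eps}$. Then $\dim\ker T_{U\circ\psi}=\dim\ker T_U$ for every $U\in L^\infty$.
\begin{proof}
The dimension of the kernel does not change if the symbol is multiplied by $\overline{k_1}k_2$ with $k_1,k_2$ invertible in $H^\infty$. The function $e^{i(\psi(t)-t)}$ has this form, and so does $e^v$ for bounded real $v$.

Suppose that $U\not\equiv0$ and $\dim\ker T_U>n$. Then the kernel contains a nonzero function $z^nf$, so $z^{n+1}Uf=\overline g$ with nonzero $f,g\in H^2$. We may assume that $f$ and $g$ are outer. Indeed, if the product $I$ of their inner factors is nonconstant, we replace each function by its outer factor times $1+I$. Now compose with $\psi$ and use Lemma \ref{lem:outer}. We obtain $z^{n+1}U_1f_1=\overline{g_1}$, where $f_1,g_1\in H^2$ are outer and $U_1$ equals $U\circ\psi$ up to factors of the above form. Thus $f_1,zf_1,\dots,z^nf_1\in\ker T_{U_1}$, and $\dim\ker T_{U\circ\psi}>n$. The same argument applies to $\psi^{-1}$.
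\end{proof}
\end{proposition}

\section{Weights concentrated at the zeros of an entire function}

Fix $0<\rho<1$. Throughout this section $\sigma$ is a positive measure on $\R$ with density comparable to $|t|^{\rho-1}$, and
\[
V_\sigma(z)=\int_\R\log\Big|1-\frac zt\Big|\,d\sigma(t).
\]
By scaling,
\begin{equation}\label{eq:scaling}
\int_\R\Big|\log\Big|1-\frac xt\Big|\Big|\,|t|^{\rho-1}\,dt=C_\rho|x|^\rho,\qquad x\in\R.
\end{equation}
Fubini's theorem therefore gives $V_\sigma=P[V_\sigma]$ off $\R$, and $|V_\sigma(z)|\le C|z|^\rho$. Moreover, for each fixed $M$,
\begin{equation}\label{eq:osc}
V_\sigma(x)-V_\sigma(x')=\int_\R\log\Big|\frac{t-x}{t-x'}\Big|\,d\sigma(t)=O(1),\qquad |x-x'|\le M,
\end{equation}
since the integrand has logarithmic singularities and is $O(|t-x|^{-1})$ away from them. For $d\sigma_\rho=|t|^{\rho-1}dt$ one has the classical formula
\[
V_{\sigma_\rho}(x)=\kappa_\rho|x|^\rho,\qquad \kappa_\rho=\frac\pi\rho\cot\frac{\pi\rho}2>0 .
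\]

\begin{definition}
We call $\sigma$ \emph{regular} if, for real $x$,
\[
0<\limsup_{|x|\to\infty}|x|^{-\rho}V_\sigma(x)<\tfrac54\liminf_{|x|\to\infty}|x|^{-\rho}V_\sigma(x).
\]
\end{definition}

By \eqref{eq:scaling}, if $\sigma$ is regular, then so is $(1+\tau)\sigma$ for every real $\tau$ with $\|\tau\|_\infty$ small enough.

Let $k(t)=\int_0^td\sigma$. We associate with $\sigma$ the set and the canonical product
\[
\Lambda=k^{-1}(\mathbb Z\setminus\{0\}),\qquad A(z)=\prod_{\lambda\in\Lambda}\Big(1-\frac z\lambda\Big).
\]
The gaps between consecutive points of $\Lambda$ tend to infinity. In particular $\sum_\Lambda\lambda^{-2}<\infty$, and $1/d_\Lambda$ is tempered.

\begin{lemma}\label{lem:product}
For $z\in\C\setminus\Lambda$ we have $\log|A(z)|=V_\sigma(z)+\log d_\Lambda(z)+O(\log(2+|z|))$.
\begin{proof}
Let $n(t)$ be $k(t)$ rounded towards zero, so that $dn$ is the counting measure of $\Lambda$ and $|n-k|\le\min\{1,C|t|^\rho\}$. Write
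\[
\log|1-z/t|=f(t)+\log\min\{1,|t-z|\},\qquad f(t)=\log\frac{\max\{1,|t-z|\}}{|t|}.
\]
The second term has integral $O(1)$ against $dk$. Against $dn$ its integral is $\log d_\Lambda(z)+O(1)$, since $\Lambda$ is separated. Next, $|f'(t)|\le|t|^{-1}+\min\{1,|t-z|^{-1}\}$, and $|f'(t)|\le2|z|t^{-2}$ for $|t|>2|z|+2$. Integrating by parts on each half-axis we obtain
\[
\Big|\int f\,d(n-k)\Big|\le\int|f'||n-k|\,dt\le C\log(2+|z|).\qedhere
\]
\end{proof}
\end{lemma}

Suppose now that $\sigma$ is regular, and choose $\kappa>0$ such that
\[
\kappa|x|^\rho-C\le V_\sigma(x)\le\tfrac54\kappa|x|^\rho+C,\qquad x\in\R.
\]
Since $P[|x|^\rho](z)\ge|z|^\rho$, the lower bound holds in all of $\C$. Let $\mathcal A$ be the algebra of entire functions of order at most $\rho$ that grow at most polynomially on $\Lambda$. For $h\in\mathcal A$ put $c_\lambda=h(\lambda)/A'(\lambda)$. Lemma \ref{lem:product} gives
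\begin{equation}\label{eq:coeff}
|c_\lambda|\le C\lambda^{-2}e^{-\kappa'|\lambda|^\rho},\qquad\kappa'=0.95\,\kappa .
\end{equation}
Hence the formula
\begin{equation}\label{eq:lagrange}
\frac{h(z)}{A(z)}=g(z)+\sum_{\lambda\in\Lambda}\frac{c_\lambda}{z-\lambda}
\end{equation}
defines an entire function $g$, the \emph{entire part} of $h/A$. On the set $\{d_\Lambda=1\}$ we have $|g|\le C(1+|h|)$, so $g$ has order at most $\rho$ by the maximum principle.

\begin{lemma}\label{lem:dichotomy}
Let $\sigma$ be regular and $h\in\mathcal A$. Suppose that the entire part of $h/A$ is a polynomial, but $h$ is not. Then there is $N$ such that $|h(x)|\ge|x|^{-N}|A(x)|$ for all real $x$ with $d_\Lambda(x)=1$ and $|x|$ large.
\begin{proof}
Let $m_j=\sum c_\lambda\lambda^j$. For every $n\ge0$,
\begin{equation}\label{eq:moments}
\sum_{\lambda}\frac{c_\lambda}{z-\lambda}=\sum_{j<n}\frac{m_j}{z^{j+1}}+\frac1{z^n}\sum_\lambda\frac{c_\lambda\lambda^n}{z-\lambda},
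\end{equation}
and the last term is $O(|z|^{-n})$ on $\{d_\Lambda=1\}$. Call a function in $\mathcal A$ \emph{flat} if $g=0$ in \eqref{eq:lagrange} and all the $m_j$ vanish. If $g$ is a polynomial and $h$ is not flat, then \eqref{eq:lagrange} and \eqref{eq:moments} give the desired lower bound. It remains to prove that flat functions are polynomials.

Let $h$ be flat, let $x$ be real with $|x|\ge1$, and let $n$ be the integer part of $n_0=\kappa'\rho|x|^\rho$. The inequality $\log s\le s-1$ gives $|\lambda/x|^{n_0}\le\exp(\kappa'|\lambda|^\rho-\kappa'|x|^\rho)$, and we have $|\lambda/x|^n\le C|x||\lambda/x|^{n_0}$. By \eqref{eq:coeff}, \eqref{eq:moments} and Lemma \ref{lem:product},
\begin{equation}\label{eq:flat}
|h(x)|\le C\frac{|A(x)|}{d_\Lambda(x)}|x|e^{-\kappa'|x|^\rho}\le Ce^{\kappa|x|^\rho/3},
\end{equation}
because $1.25-0.95<1/3$.

Conversely, suppose that $h\in\mathcal A$ and $|h(x)|\le Ce^{2\kappa|x|^\rho/3}$ on $\R$. Then $\log|h|\le\frac23V_\sigma+C$ on $\R$, and hence in $\C$, since $h\in\cE$. By Lemma \ref{lem:product}, $h/A$ decays faster than any power of $z$ on $\{d_\Lambda=1\}$. The maximum principle gives $g=0$, and \eqref{eq:moments} then shows that all $m_j$ vanish. So $h$ is flat.

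Together with \eqref{eq:flat}, this shows that products of flat functions are flat and that the backward shift $h\mapsto(h-h(0))/z$ preserves flatness. Applying the backward shift sufficiently many times to a flat function $h$, we obtain a flat function $h_1$ which is bounded on $\Lambda$, say by $M$. We finish with the classical device of taking powers. Formula \eqref{eq:lagrange} for $h_1^n$ gives
\[
|h_1(z)|^n\le M^n|A(z)|\sum_\lambda\frac1{|A'(\lambda)||z-\lambda|},\qquad z\notin\Lambda .
\]
Letting $n\to\infty$ we see that $|h_1|\le M$ in $\C$. Thus $h_1$ is constant and $h$ is a polynomial.
\end{proof}
\end{lemma}

Now let $\Psi$ be an increasing bi-Lipschitz homeomorphism of $\R$ with constant $K$ and $\Psi(0)=0$. The density of $\Psi_*\sigma$ is again comparable to $|t|^{\rho-1}$, and the set associated with this measure is $\Psi(\Lambda)$. Put
\[
D_\sigma(x)=V_{\Psi_*\sigma}(\Psi(x))-V_\sigma(x),\qquad\beta_0=\frac1{3(1+K^2)} .
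\]
The following proposition is the main step in the proof of Theorem \ref{thm:q}.

\begin{proposition}\label{prop:key}
Suppose that $\Psi$ preserves $\cX_q$, that $\rho<1/q$, and that $\sigma$ and $\Psi_*\sigma$ are regular. If $D_\sigma(x)=O(|x|^\beta)$ as $|x|\to\infty$ for some $0<\beta<\beta_0$, then $D_\sigma(x)=O(\log|x|)$.
\begin{proof}
Write $D=D_\sigma$, let $B$ be the canonical product over $\Psi(\Lambda)$, and set
\begin{equation}\label{eq:W}
W=\frac1{1+B^2}+\sum_{\mu\in\Psi(\Lambda)}\chi_{\mu,\,e^{-|\mu|}} .
\end{equation}
This function is positive and continuous, and it belongs to $L^1(\Pi)$ because $\sum\mu^{-2}<\infty$. Since $\log|B(z)|\le C(1+|z|^\rho)$ and $\rho q<1$, we have $\log W\in L^q(\Pi)$. By Cauchy's estimates $B$ is uniformly bounded on the supports of the tents. Thus $B\in\cR(W)$, and $W$ is not exposed. By hypothesis $W\circ\Psi$ is not exposed either, so there is a nonconstant $h\in\cE\cap L^2(W\circ\Psi\,d\Pi)$.

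The first term in \eqref{eq:W} shows that $h/(1+|B\circ\Psi|)$ is tempered. Hence $\log|h(z)|\le C(1+|z|^\rho)$ by Lemma \ref{lem:growth}. The tent at $\Psi(\lambda)$, composed with $\Psi$, has $\Pi$-integral comparable to $\lambda^{-2}$. It is supported within distance $Ke^{-|\lambda|/K}$ of $\lambda$, where $h=h(\lambda)+O(1)$ by Cauchy's estimates. Therefore
\[
\sum_{\lambda\in\Lambda}\lambda^{-2}|h(\lambda)|^2<\infty .
\]
It follows that $h\in\mathcal A$ and that $h$ is not a polynomial. Let $g$ be the entire part of $h/A$. Apply Lemma \ref{lem:product} to $A$ and to $B$, and recall that $V_{\Psi_*\sigma}$ is bounded below and $1/d_\Lambda$ is tempered. We find a tempered function $F$ such that
\begin{equation}\label{eq:g}
|h/A|\le Fe^{D},\qquad |g|\le F(1+e^D)\qquad\text{a.e. on }\R .
\end{equation}
By Lemma \ref{lem:growth}, $g$ has order at most $\beta$.

The hypotheses also hold for the pair $\Psi^{-1}$, $\Psi_*\sigma$, for which $D$ becomes $-D\circ\Psi^{-1}$. The same construction gives a function $h^*$, not a polynomial, such that the entire part $g^*$ of $h^*/B$ has order at most $\beta$ and
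\begin{equation}\label{eq:gstar}
|g^*\circ\Psi|\le F^*(1+e^{-D})
\end{equation}
with $F^*$ tempered. By \eqref{eq:g} and \eqref{eq:gstar}, the function $G=\min\{|g|,|g^*\circ\Psi|\}$ is tempered.

We claim that $g$ or $g^*$ is a polynomial. Suppose not, and apply Theorem \ref{thm:barry} to both with $\alpha=1/3$. Each exceptional set has upper logarithmic density at most $3\beta$, and $\Psi^{-1}$ increases this density by a factor of at most $K^2$. Since $3\beta(1+K^2)<1$, there is a set $S\subset[1,\infty)$ with $\int_Sdx/x=\infty$ on which
\[
|g(x)|^2\ge\max_{|z|=x}|g(z)|,\qquad |g^*(\Psi(x))|^2\ge\max_{|z|=\Psi(x)}|g^*(z)| .
\]
On $S$ the function $G$ grows faster than any power of $x$, so it is not tempered. This contradiction proves the claim.

By symmetry we may assume that $g$ is a polynomial. Lemma \ref{lem:dichotomy} and \eqref{eq:g} show that $\int_{\{d_\Lambda=1\}}e^{-pD}d\Pi<\infty$ for some $p>0$. Every $x$ of large modulus lies within distance $3$ of a unit interval on which $d_\Lambda=1$, and on this interval $D=D(x)+O(1)$ by \eqref{eq:osc}. Hence $e^{-pD(x)}\le Cx^2$, that is, $D(x)\ge-C\log|x|$ for large $|x|$. Now \eqref{eq:gstar} shows that $g^*$ is tempered, so it is a polynomial by Lemma \ref{lem:growth}. Repeating the argument of this paragraph for $g^*$ gives $D(x)\le C\log|x|$.
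\end{proof}
\end{proposition}

\section{Proofs of the main results}\label{sec:proofs}

We now prove Theorem \ref{thm:q}, and with it Theorem \ref{thm:main}.

\begin{proof}[Proof of Theorem \ref{thm:q}]
Composing with a reflection if necessary, we assume that $\psi$ preserves orientation.

Let $\psi$ be a diffeomorphism of class $C^{1+1/q+\eps}$, and let $w$ be a non-exposed weight with $\log w\in L^q$. Take $h$ from Lemma \ref{lem:real}. By Lemma \ref{lem:outer} there is a bounded real $v$ such that $e^v(h\circ\psi)$ is outer. This function is real, unbounded, and square integrable with respect to $w\circ\psi\,dm$. Hence $w\circ\psi$ is not exposed. The same holds for $\psi^{-1}$, which proves the first assertion.

Conversely, suppose that $\psi$ preserves $\cX_q$. If $\psi^{-1}$ were not Lipschitz, there would be arcs $I_n$ with $m(\psi^{-1}(I_n))\ge2^nm(I_n)$. The weight $w=1+\sum2^{-n}m(I_n)^{-1}\mathbf 1_{I_n}$ belongs to $\cX_q$, but $w\circ\psi$ would not be integrable. By symmetry, $\psi$ is bi-Lipschitz.

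After rotations we may assume that $s=\psi(s)=0$. Define a homeomorphism $\Psi$ of $\R$ by
\[
\Psi(-\cot(t/2))=-\cot(\psi(t)/2)+c_0,
\]
where $c_0$ is chosen so that $\Psi(0)=0$. Translations are M\"obius transformations, so $\Psi$ preserves $\cX_q$. Its derivative is $\psi'(t)\sin^2(t/2)/\sin^2(\psi(t)/2)\asymp1$ a.e., so $\Psi$ is bi-Lipschitz, say with constant $K$. Put $Q(x)=\Psi(x)/x\in[1/K,K]$. We shall prove that for each $0\le\gamma<1/q$ there is $c>0$ with
\begin{equation}\label{eq:goal}
|Q(x)-c|\le C|x|^{-\gamma},\qquad x\ne0 .
\end{equation}
For $\gamma>0$ this gives $\tan(\psi(t)/2)=c^{-1}\tan(t/2)(1+O(|t|^\gamma))$ as $t\to0$. Hence $\psi(t)=t/c+O(|t|^{1+\gamma})$, as required.

By the definition of $D_\sigma$,
\[
D_\sigma(x)=\int_\R\Delta(x,t)\,d\sigma(t),\qquad\Delta(x,t)=\log\frac{\Psi(x)-\Psi(t)}{x-t}-\log Q(t).
\]
Both quantities under the logarithms lie in $[1/K,K]$. Computing their difference we obtain
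\begin{equation}\label{eq:Delta}
|\Delta(x,t)|\le2\log K,\qquad|\Delta(x,t)|\asymp\frac{|x|}{|x-t|}\,|Q(x)-Q(t)| ,
\end{equation}
with constants depending only on $K$. If \eqref{eq:goal} holds and $\gamma<\rho<1$, it follows that
\begin{equation}\label{eq:apriori}
\int_\R|\Delta(x,t)||t|^{\rho-1}dt\le C|x|^{\rho-\gamma}\log|x|,\qquad|x|\ge2 .
\end{equation}
Indeed, $|\Delta|$ is at most $C|t|^{-\gamma}$ for $|t|\le|x|/2$, and at most $C\min\{1,|x|^{1-\gamma}/|x-t|\}$ for the remaining $t$. The next claim improves the exponent in \eqref{eq:goal}.

\medskip
\noindent\emph{Claim. Suppose that \eqref{eq:goal} holds for some $\gamma\ge0$, that $\gamma<\rho<\min\{1/q,\gamma+\beta_0\}$, and that $\Psi_*\sigma_\rho$ is regular. Then \eqref{eq:goal} holds for all exponents less than $\rho$.}
\medskip

For real $\tau\in L^\infty(\R)$ of small norm, both $\sigma=(1+\tau)\sigma_\rho$ and $\Psi_*\sigma=(1+\tau\circ\Psi^{-1})\Psi_*\sigma_\rho$ are regular. By \eqref{eq:apriori}, Proposition \ref{prop:key} applies and gives $D_\sigma(x)=O(\log|x|)$. Subtracting the case $\tau=0$ and rescaling, we see that for every real $\tau\in L^\infty(\R)$
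\[
\sup_{|x|\ge2}\frac1{\log|x|}\Big|\int_\R\Delta(x,t)\tau(t)|t|^{\rho-1}dt\Big|<\infty .
\]
The uniform boundedness principle yields
\[
\int_\R|\Delta(x,t)||t|^{\rho-1}dt\le C\log|x|,\qquad|x|\ge2 .
\]
Let $R\ge2$ and $R\le|x|\le2R$. Restricting the integral to $[R,2R]$ and using \eqref{eq:Delta} we get
\[
\frac1R\int_R^{2R}|Q(x)-Q(t)|\,dt\le CR^{-\rho}\log R .
\]
Thus the oscillation of $Q$ on $\{R\le|x|\le2R\}$ is $O(R^{-\rho}\log R)$. Summing over dyadic $R$, we find that $Q$ has a common limit $c$ at $\pm\infty$ and that $Q(x)-c=O(|x|^{-\rho}\log|x|)$. This proves the claim.

It remains to verify the regularity of $\Psi_*\sigma_\rho$. We have
\begin{equation}\label{eq:ratio}
\frac{V_{\Psi_*\sigma_\rho}(\Psi(x))}{|\Psi(x)|^\rho}=\kappa_\rho\,Q(x)^{-\rho}\Big(1+\frac{D_{\sigma_\rho}(x)}{\kappa_\rho|x|^\rho}\Big).
\end{equation}
Start with $\gamma=0$, for which \eqref{eq:goal} is trivial. By \eqref{eq:Delta}, $|\Delta(x,t)|\le C_K\min\{1,|x/t|\}$, and so $|D_{\sigma_\rho}(x)|\le4C_K|x|^\rho/\rho$ for $\rho\le1/2$. Since $\kappa_\rho\sim2/\rho^2$ as $\rho\to0$, the right side of \eqref{eq:ratio} equals $\kappa_\rho(1+O(\rho))$ uniformly in $x$. Hence $\Psi_*\sigma_\rho$ is regular for small $\rho$, and the claim gives \eqref{eq:goal} for some $\gamma>0$.

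Once \eqref{eq:goal} holds with $\gamma>0$, estimate \eqref{eq:apriori} shows that \eqref{eq:ratio} tends to $\kappa_\rho c^{-\rho}$ as $|x|\to\infty$, for every $\rho\in(\gamma,1)$. So $\Psi_*\sigma_\rho$ is regular for all such $\rho$. As $\beta_0$ depends only on $K$, finitely many applications of the claim give \eqref{eq:goal} for any prescribed $\gamma<1/q$.
\end{proof}

\begin{remark}
For a bi-Lipschitz $\psi$ the hypothesis was used only for the weights \eqref{eq:W} and their counterparts for $\Psi^{-1}$. For these weights $\cR(W)$ is infinite dimensional, since it contains $B(z)/(z-\mu)$ for every zero $\mu$ of $B$. Thus if \eqref{eq:taylor} fails, there is a weight $w$, positive and continuous except at one point, such that $\dim\cR(w)=\infty$ while $w\circ\psi$ or $w\circ\psi^{-1}$ is exposed.
\end{remark}

\section{Examples}\label{sec:ex}

In this section we construct tame weights that vanish on a very thin Cantor set. For these weights the question of being exposed reduces to a computation with dyadic martingales.

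Let $\ell_n=2^{-10^{n+1}}$ for $n\ge0$, so that $\ell_{n+1}=\ell_n^{10}$, and let $E$ be the set of all sums $\sum_{j\ge0}\epsilon_j\ell_j$ with $\epsilon_j=\pm1$. For a word $v=(\epsilon_0,\dots,\epsilon_{n-1})$ of length $|v|=n$ put $x_v=\sum_{j<n}\epsilon_j\ell_j$. Its two extensions $v\pm$ satisfy $x_{v\pm}=x_v\pm\ell_n$. The points of $E$ whose expansion begins with $v$ lie within $\frac98\ell_n$ of $x_v$, and all other points of $E$ are at distance at least $\frac32\ell_{n-1}$ from $x_v$.

Write $d=d_E$ and $L=\log(e/d)$. If $n(z)$ is the least $n$ with $4\ell_n\le d(z)$, then $10^{n(z)}\le CL(z)$. When $4\ell_n\le t<1$, the set $\{x\in\R:d(x)\le t\}$ is covered by $2^n$ intervals of length $3t$. Taking the least such $n$ gives
\begin{equation}\label{eq:measure}
|\{x\in\R:d(x)\le t\}|\le Ct\log(e/t),\qquad0<t<1 .
\end{equation}

Put $W_0=dL^{-5}$ and $\eta_n=8^{-n-1}$. Given numbers $\alpha_n,\beta_n\in[0,1]$ and $\xi_n\in[0,1/4]$, define
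\begin{equation}\label{eq:cantor}
W=W_0+\sum_{n\ge0}2^n\ell_n^2\sum_{|v|=n}\big(\alpha_n\chi_{x_v+\xi_n\ell_n,\,\eta_n\ell_n}+\beta_n\chi_{x_v+2\ell_n,\,\eta_n\ell_n}\big).
\end{equation}
The function $W_0$ is Lipschitz and equals $1$ near infinity. The $n$th term of the series is bounded by $C16^n\ell_n$ and has Lipschitz constant at most $C128^n$, so the series converges in every H\"older norm of order less than $1$. By \eqref{eq:measure}, $1/W_0\in L^p(\Pi)$ for all $p<1$. Thus $W$ corresponds to a tame weight on $\T$.

A \emph{martingale} is a complex function $F$ on words such that $F(v\pm)=F(v)\pm G(v)$ for some function $G$. With $\|F\|_n^2=2^{-n}\sum_{|v|=n}|F(v)|^2$ we have $\|F\|_{n+1}^2=\|F\|_n^2+\|G\|_n^2$. The \emph{energy} of $F$ is
\[
\mathcal I(F)=\sum_{n\ge0}\Big(\alpha_n\|G+\xi_nF\|_n^2+\beta_n\|G+2F\|_n^2+(\alpha_n+\beta_n)\eta_n^2\|F\|_n^2\Big).
\]
By Cauchy's theorem, a function $h$ analytic off $E$ defines a martingale
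\[
F_h(v)=\frac{2^n}{2\pi i}\int_{|z-x_v|=2\ell_n}h(z)\,dz,\qquad n=|v| .
\]

\begin{proposition}\label{prop:martingale}
Let $W$ be given by \eqref{eq:cantor}.
\begin{enumerate}[(i)]
\item If $h\in\cR(W)$ is nonconstant, then $F_h\ne0$ and $\mathcal I(F_h)<\infty$.
\item If there is a martingale $F\ne0$ with $|F(v)|\le3^{|v|}$ and $\mathcal I(F)<\infty$, then $W$ is not exposed.
\end{enumerate}
\begin{proof}
Consider first any $h$ analytic in $(\C\cup\{\infty\})\setminus E$ with $|h|\le Cd^{-3/2}$, and let $F=F_h$. Let $|v|=n\ge1$, $|\xi|\le3$ and $|\xi\pm1|\ge1/2$. Apply Cauchy's formula at $x_v+\xi\ell_n$ in the domain bounded by the circle $|z-x_v|=\ell_{n-1}$ and the two circles $|z-x_{v\pm}|=2\ell_{n+1}$. The large circle contributes $O(\ell_{n-1}^{-3/2})$. On each small circle we replace the Cauchy kernel by its value at the center, at a cost of $O(\ell_{n+1}^{1/2}\ell_n^{-2})$. Therefore
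\[
h(x_v+\xi\ell_n)=\frac{1}{2^n\ell_n}\cdot\frac{G(v)+\xi F(v)}{\xi^2-1}+O(\ell_n^{-1/2}).
\]
This applies on the supports of both tents attached to $v$. The error terms are square integrable against $W-W_0$, because $\sum4^n\ell_n<\infty$. Also
\[
\int|G(v)+\xi F(v)|^2\chi_{\xi',\eta}(\xi)\,d\xi=|G(v)+\xi'F(v)|^2+\tfrac16\eta^2|F(v)|^2 .
\]
Summing over $v$ we conclude that
\begin{equation}\label{eq:energy}
\int|h|^2(W-W_0)\,d\Pi<\infty\quad\Longleftrightarrow\quad\mathcal I(F_h)<\infty .
\end{equation}
In the same way, for fixed $z\notin E$ and $n\to\infty$,
\[
h(z)=h(\infty)+2^{-n}\sum_{|v|=n}\frac{F_h(v)}{z-x_v}+O(2^n\ell_n^{1/2}).
\]
In particular $h$ is constant if $F_h=0$.

To prove (i), it remains to check that every $h\in\cR(W)$ is of the kind just considered. It is analytic off $E$, including at infinity, by Proposition \ref{prop:known}(ii). Since $W^{-1/2}\in L^1(\Pi)$, H\"older's inequality gives $h\in L^{2/3}(\Pi)$. As $h$ is a Smirnov function in both half-planes, $|h|^{2/3}\le P[|h|^{2/3}]$, so $|h(z)|\le C|\operatorname{Im}z|^{-3/2}$ for $|z|\le4$. Averaging $\log|h|$ over the disk of radius $d(z)/2$ about $z$ gives $|h(z)|\le Cd(z)^{-3/2}$ for $|z|\le3$, and $h$ is bounded elsewhere.

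To prove (ii), put $h_n(z)=2^{-n}\sum_{|v|=n}F(v)/(z-x_v)$. If $j\ge n(z)$, then $|z-x_v|\ge d(z)/2$ for all $|v|\ge j$, and the martingale property gives
\[
|h_j(z)|\le\frac{C3^j}{d(z)},\qquad|h_{j+1}(z)-h_j(z)|\le\frac{C3^j\ell_j}{d(z)^2}.
\]
Hence $h_n$ converges locally uniformly off $E$ to a function $h$ with $F_h=F$ and $|h|\le CL/d$. In particular $\sup_y|h(x+iy)|\le CL(x)/d(x)$, which lies in $L^{1/2}(\Pi)$ by \eqref{eq:measure}. So $h(z)(z\pm i)^{-4}$ belongs to $H^{1/2}$ of the respective half-plane, and $h$ is a Smirnov function in both. Finally $|h|^2W_0\le Cd^{-1}L^{-3}$, which is in $L^1(\Pi)$ by \eqref{eq:measure}. By \eqref{eq:energy}, $h$ is a nonconstant element of $\cR(W)$.
\end{proof}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:tame}]
For (i), take $\alpha_n=1$ and $\beta_n=(n+1)^{-2}$. Let $W_1$ be the weight \eqref{eq:cantor} with all $\xi_n$ replaced by $0$, and let $W_2$ be the one with $\xi_n=\frac14(n+1)^{-1/3}$. The martingale $F\equiv1$ has finite energy for $W_1$, so $W_1$ is not exposed.

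Suppose that some $F\ne0$ has finite energy for $W_2$. Then $\|F\|_n\ge c>0$ for large $n$, and the numbers $e_n=\|G+\xi_nF\|_n^2$ are summable. Since $\|G\|_n^2\ge\frac12\xi_n^2\|F\|_n^2-e_n$, we have for large $n$
\[
\|F\|_{n+1}^2\ge\big(1+\tfrac12\xi_n^2-c^{-2}e_n\big)\|F\|_n^2 .
\]
Thus $\|F\|_n$ grows faster than any power of $n$. But $\|G+2F\|_n\ge\frac74\|F\|_n-\sqrt{e_n}$, so the energy is infinite, a contradiction. Hence $W_2$ is exposed.

Choose a smooth function $\vartheta$ supported in $[-\frac12,\frac12]$, equal to $1$ on $[-\frac18,\frac18]$, with $|\vartheta'|\le3$, and let
\[
\Psi(x)=x+\sum_{n\ge0}\sum_{|v|=n}\xi_n\ell_n\,\vartheta\Big(\frac{x-x_v}{\ell_n}\Big).
\]
The intervals $|x-x_v|\le\ell_{|v|}/2$ lie in distinct gaps of $E$, and they do not meet the supports of any of the tents centered at the points $x_u+2\ell_{|u|}$. Since $\xi_n\to0$, the series converges in $C^1$, and $\Psi'\ge1/4$. As $\Psi$ is the identity near infinity, it defines a $C^1$ diffeomorphism of $\T$. It fixes $E$, so $W_0\circ\Psi\asymp W_0$, and by construction $(W_2-W_0)\circ\Psi=W_1-W_0$. Thus $W_2\circ\Psi\asymp W_1$ is not exposed.

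For (ii), take $\alpha_n=0$ and $\beta_n=1$. Define $F$ by $F(\varnothing)=1$, $F(v+)=-F(v)$ and $F(v-)=3F(v)$. Then $G=-2F$ and $\|F\|_n^2=5^n$, so $\mathcal I(F)=\sum\eta_n^25^n<\infty$, and $W$ is not exposed.

Suppose that $\phi/(1-\theta)\in H^2$ for a nonconstant inner function $\theta$. Then $-i(1+\theta)/(1-\theta)$ is real a.e. on $\T$, and on the line it becomes a nonconstant $h\in\cR(W)$ with negative imaginary part in the upper half-plane. This function is analytic and real on $(\R\cup\{\infty\})\setminus E$. By the Herglotz representation, $h(z)=h(\infty)+\int(z-x)^{-1}d\nu(x)$ for a nonzero positive measure $\nu$ on $E$. Hence $F=F_h$ is nonnegative, $|G|\le F$, and
\[
\|G+2F\|_n\ge\|F\|_n\ge\nu(E)>0
\]
for all $n$. So $\mathcal I(F_h)=\infty$, contradicting Proposition \ref{prop:martingale}(i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cyclic}]
By Proposition \ref{prop:known}(iii), $[a]$ is the closure of $aH^2$ and has codimension $\dim J_\phi$, and every outer function is cyclic when this number is zero. The density of $\psi_*(w\,dm)$ is comparable to $w\circ\psi^{-1}$. Hence (i) follows from the remark at the end of Section \ref{sec:proofs}.

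For (ii), normalize the weight of Theorem \ref{thm:tame}(ii). It is not exposed, so $a$ is not cyclic. All Aleksandrov-Clark measures of $b$ are absolutely continuous by Proposition \ref{prop:known}(iv). Since $w$ is H\"older continuous, the integral in \eqref{eq:b} is bounded in the disk, and so is $1/(1-b)$. Therefore $1/a=\phi^{-1}(1-b)^{-1}\in H^p$ for all $p<2$.
\end{proof}

\end{document}
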